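# Complexity of Counting and Sampling Maximal Matchings and Database Repairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, unless NP = RP, the maximal matchings of a bipartite graph can be neither approximately counted nor approximately sampled in polynomial time. This holds for graphs of bounded degree, even if the count may be wrong by a factor exponential in the number of vertices. The proof adapts the probability concentration method that Najt, DeFord and Solomon, following Jerrum, Valiant and Vazirani, applied to connected graph partitions. The same gadgets give bounded-degree graphs on which every local Markov chain on maximal matchings mixes exponentially slowly. Our result removes the known obstacle to classifying the approximability of counting database repairs under functional dependencies. We complete that classification for all sets of functional dependencies and all unions of conjunctive queries.

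## 1 Introduction

A matching of a graph is *maximal* if no edge can be added to it. A greedy algorithm finds one, but much less is known about the set of all of them. There is a fully polynomial randomized approximation scheme (FPRAS) for the number of all matchings of a graph [JS89], and for the number of perfect matchings of a bipartite graph [JSV04]. Whether the maximal matchings of a bipartite graph admit an FPRAS has remained open. The question is prominent in database theory, where it blocks the classification of several approximation problems [LK22, CLPS22].

We answer it in the negative. Our starting point is the method used by Najt, DeFord and Solomon [NDS19] for connected partitions of planar graphs. Given an instance of a hard optimization problem, one builds a larger graph whose structures project onto candidate solutions. The gadgets are chosen so that the fibre over a candidate grows exponentially with its value. A uniform sample then projects to a good solution, and the differences between fibre sizes create bottlenecks for Markov chains.

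The obvious way to apply this method fails for maximal matchings. One would like to reward unmatched vertices, and so concentrate probability on the smallest maximal matchings, which are hard to find. However, leaving a vertex unmatched only adds constraints on its neighbours. A gadget hung from a vertex therefore never has more completions when that vertex is unmatched than when it is matched from outside.

We instead store a bit in the *location* of the unmatched vertices. In a complete bipartite subgraph they must all lie on one side. After a small modification, the choice of side changes the price of removing a vertex by a factor of two. We turn this effect into a reward for cutting an edge, and amplify the reward by repetition.

**Overview and contributions.**

- Intractability results:
  - We show that approximating the number of maximal matchings within a factor $c^{|V|}$ is NP-hard on bipartite graphs of bounded degree, for some $c>1$ (Theorem 2.11).
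  - On the same class, we show that sampling within any fixed total variation distance below $1$ is intractable (Theorem 2.12). So is estimating the frequency of an edge within a small additive constant (Corollary 2.13).
- Bottlenecks:
  - We construct bounded-degree graphs on which a Markov chain needs exponential time to mix, even if one step may change a small constant fraction of the matching (Theorem 3.3). This requires no complexity assumption.
- Database repairs:
  - We transfer these intractability results to every set of functional dependencies that is not equivalent to one with a left-hand side chain (Theorem 4.3).
- Positive results:
  - We observe that some exponential approximation factor is achievable, so Theorem 2.11 is optimal up to the value of $c$ (Proposition 5.1).
  - Combining Theorem 4.3 with known algorithms, we determine exactly when the repairs satisfying a query can be approximately counted (Theorem 5.3).

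### 1.1 Related Work

Counting maximal matchings exactly is #P-complete, even in bipartite graphs [Vad01]. Jing and Rafiey [JR18] study nearly perfect maximal matchings in dense and quasirandom graphs. Goldberg, Gysel and Lapinskas [GGL16] prove that approximately counting maximal independent sets in bipartite graphs is NP-hard. That result does not cover our problem, which concerns maximal independent sets in *line graphs* of bipartite graphs. Approximation schemes have recently been announced for perfect matchings of general graphs [Ope26] and for common bases of two matroids [CL26]. These concern structures of maximum size. We know of no earlier inapproximability result for counting maximal matchings in bipartite graphs.

Probability concentration goes back to Jerrum, Valiant and Vazirani [JVV86]. Using the same gadgets for both hardness and bottlenecks follows [NDS19]. Two-phase gadgets and reductions from gap problems are standard for independent sets [DFJ02], and reducing from maximum cut in this way is due to Sly [Sly10]. The new ingredient here is a two-phase gadget for maximal matchings, with a coupling between gadgets that keeps the graph bipartite.

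For repairs, Livshits, Kimelfeld and Wijsen [LKW21] proved a dichotomy for exact counting, governed by left-hand side chains. Calautti, Livshits, Pieris and Schneider [CLPS22] gave an FPRAS for conjunctive queries when there is such a chain, and exhibited dependencies for which approximation is intractable. They left the full classification open, noting that it would have to settle the problem of maximal matchings.

### 1.2 Basic Notation

We write $\Omega(G)$ for the set of maximal matchings of $G$, and $\nu=|V(G)|$. A vertex is *exposed* by a matching if no edge of the matching covers it. The *frequency* of an edge is the fraction of $\Omega(G)$ containing it.

The letter $H$ denotes a loopless graph of maximum degree at most $3$, with $n$ vertices and $m\le 3n/2$ edges. Parallel edges in $H$ are harmless. For $\sigma\in\{-1,+1\}^{V(H)}$, let $\mathrm{cut}(\sigma)$ be the number of edges whose ends have different signs, and let $\mathrm{mc}(H)=\max_\sigma \mathrm{cut}(\sigma)$.

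An algorithm *approximates $Z$ within a factor $F$* if its output lies in $[Z/F,FZ]$ with probability at least $3/4$. An FPRAS achieves $F=1+\epsilon$ in time polynomial in the input size and $1/\epsilon$.

### 1.3 Motivation from Databases

Suppose a table assigns employees to desks. Each employee should have at most one desk, and each desk at most one employee. A table merged from several sources may violate these rules. A *repair* keeps a maximal set of rows that obeys them [ABC99]. If rows are viewed as edges of a bipartite graph, the repairs are exactly its maximal matchings.

One measures the credibility of a query answer by how many repairs support it. An FPRAS would estimate this number, and a sampler would estimate the corresponding proportion. Section 4 shows that the example above is embedded in every set of dependencies not covered by the known algorithms.

## 2 Sampling Intractability

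In this section we prove our hardness results for graphs. We first fix definitions and recall the problem from which we reduce (§2.1). We then describe the gadgets (§2.2) and estimate the sizes of the fibres (§2.3). Finally, we assemble the reductions (§2.4).

### 2.1 Preliminaries

We consider the following two problems.

> **CountMaximalMatchings**
> Input: A bipartite graph $G$.
> Output: $|\Omega(G)|$.

> **GenMaximalMatching**
> Input: A bipartite graph $G$.
> Output: A uniformly random element of $\Omega(G)$.

We use the notion of intractability from [NDS19].

**Definition 2.1 (Intractable sampling problem).** A sampling problem is *intractable* on a class of inputs if the following holds for every $\alpha<1$. If a polynomial-time algorithm samples within total variation distance $\alpha$ of the target on every input in the class, then NP = RP.

Recall that $\mathrm{NP}\subseteq\mathrm{BPP}$ implies NP = RP [Ko82]. We reduce from the gap version of maximum cut.

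**Theorem 2.2 ([AK00, BK99]).** There is a constant $\eta>0$ for which the following problem is NP-hard. Given a graph $H$ of maximum degree at most $3$ and an integer $t$, distinguish $\mathrm{mc}(H)\ge t$ from $\mathrm{mc}(H)\le t-\eta n$.

### 2.2 Switches and connectors

We first define the gadget that stores a sign.

**Definition 2.3 (Switch).** A *switch of order $N$* is a complete bipartite graph with sides $A$ and $B$ of size $N$, together with a path $u\,u'\,u''$ for each $u\in A\cup B$. The vertices $u'$ and $u''$ are new, and we call the path the *tail* of $u$.

Next we couple the switches along the edges of $H$.

**Definition 2.4 (The graph $G_{K,N}(H)$).** Let $K\ge1$ and $N\ge 3K$. For each $v\in V(H)$, take a switch of order $N$ with sides $A_v$ and $B_v$. For each edge $vw$ of $H$, add the following vertices:

- $K$ *$A$-connectors*, each adjacent to all of $A_v\cup A_w$;
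- $K$ *$B$-connectors*, each adjacent to all of $B_v\cup B_w$.

Finally, attach a new leaf to every connector. Call the result $G_{K,N}(H)$.

This graph is bipartite. The sets $A_v$ and the $B$-connectors go on one side, the sets $B_v$ and the $A$-connectors go on the other, and the bipartition extends along tails and leaves. The maximum degree is at most $2N+1$, and

$$\nu=6Nn+4Km\le 8Nn. \tag{2.1}$$

For the rest of §2.2 and §2.3, write $G=G_{K,N}(H)$.

**Lemma 2.5.** A matching of $G$ is maximal if and only if both of the following hold:

1. It covers every connector and every middle vertex $u'$ of a tail.
2. There is no $v$ for which both $A_v$ and $B_v$ contain an exposed vertex.

*Proof.* A matching is maximal exactly when no edge has two exposed ends. Each vertex listed in (1) is adjacent to a leaf, and if it is exposed then so is that leaf. Hence (1) is necessary. Given (1), the only edges that could have two exposed ends join some $A_v$ to $B_v$. Condition (2) says that none of them does. ∎

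The lemma lets us read a cut of $H$ from a maximal matching.

**Definition 2.6 (Fibres, projection map).** For $\sigma\in\{-1,+1\}^{V(H)}$, the *fibre* $\Omega_\sigma$ consists of those $M\in\Omega(G)$ such that, for every $v$:

- if $\sigma_v=+1$, then $B_v$ has no exposed vertex;
- if $\sigma_v=-1$, then $A_v$ has no exposed vertex.

Define $\pi(M)_v=-1$ if $B_v$ has an exposed vertex, and $\pi(M)_v=+1$ otherwise.

By Lemma 2.5, $M\in\Omega_{\pi(M)}$, so the fibres cover $\Omega(G)$. They may overlap, which will not matter.

### 2.3 Probability concentration

We begin with an exact formula for $|\Omega_\sigma|$. For $0\le a,b\le N$, set

$$W(a,b)=(N!)^2\sum_i \frac{2^i}{(N-a-i)!\;i!\;(i+a-b)!}, \tag{2.2}$$

where $i$ ranges over the integers for which all three arguments are nonnegative. Write $W_{+1}(a,b)=W(a,b)$ and $W_{-1}(a,b)=W(b,a)$.

A *routing* $\rho$ sends each connector either to its leaf or to one of its two switches. Let $a_v(\rho)$ and $b_v(\rho)$ count the $A$-connectors and $B$-connectors sent to the switch at $v$. Both numbers are at most $3K$.

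**Lemma 2.7.** For every $\sigma$,

$$|\Omega_\sigma|=\sum_\rho\ \prod_{v\in V(H)} W_{\sigma_v}\bigl(a_v(\rho),b_v(\rho)\bigr).$$

*Proof.* Every connector is matched, so each maximal matching determines a routing. Fix $\rho$. By Lemma 2.5, the remaining choices in different switches are independent.

Consider a switch with $\sigma_v=+1$, and put $a=a_v(\rho)$ and $b=b_v(\rho)$. The incoming connectors can choose their partners in

$$\frac{N!}{(N-a)!}\cdot\frac{N!}{(N-b)!}$$

ways. Suppose that $k$ edges between $A_v$ and $B_v$ are used. This leaves $i=N-a-k$ vertices of $A_v$ and $j=N-b-k=i+a-b$ vertices of $B_v$. The $k$ edges can be chosen in

$$\frac{(N-a)!\,(N-b)!}{k!\;i!\;j!}$$

ways.

It remains to fill in the tails, where every $u'$ must be covered.

- If $u$ is already matched, the edge $u'u''$ is forced.
- If $u$ is one of the $j$ remaining vertices of $B_v$, it may not be exposed, so $uu'$ is forced.
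- If $u$ is one of the $i$ remaining vertices of $A_v$, either $uu'$ or $u'u''$ may be used.

The tails thus contribute $2^i$. Multiplying and summing over $k$ gives (2.2). The case $\sigma_v=-1$ follows by exchanging the sides. ∎

The next lemma shows that a large switch treats its connectors almost independently.

**Lemma 2.8.** For fixed $a,b\ge 0$, as $N\to\infty$,

$$W(a,b)=(1+o(1))\;W(0,0)\;N^{(a+b)/2}\,2^{(b-a)/2}.$$

*Proof.* For $0\le i\le N$, define

$$t_i=\frac{2^i}{(N-i)!\,(i!)^2},\qquad \varphi(i)=\frac{(N-i)!}{(N-a-i)!}\cdot\frac{i!}{(i+a-b)!},$$

with $\varphi(i)=0$ if an argument is negative. Then $0\le\varphi(i)\le N^{a+b}$, and

$$\frac{W(a,b)}{W(0,0)}=\frac{\sum_i t_i\,\varphi(i)}{\sum_i t_i}. \tag{2.3}$$

Let $s=\sqrt{2N}$ and fix $0<\epsilon<1/4$. We have

$$\frac{t_{i+1}}{t_i}=\frac{2(N-i)}{(i+1)^2}.$$

For large $N$, this ratio is at least $1+\epsilon$ when $i+1\le(1-\epsilon)s$. It is at most $(1+\epsilon)^{-1}$ when $i\ge(1+\epsilon)s$. Consequently, whenever $|i-s|>2\epsilon s$,

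$$t_i\le(1+\epsilon)^{1-\epsilon s}\max_j t_j .$$

These indices carry a fraction of $\sum_i t_i$ that decays faster than every power of $N$. Since $\varphi$ is polynomially bounded, their contribution to (2.3) is also smaller than every power of $1/N$.

Uniformly over the indices with $|i-s|\le 2\epsilon s$, we have

$$\varphi(i)=(1+o(1))\,N^a\, i^{\,b-a}.$$

Thus the quotient of (2.3) by $N^as^{b-a}$ lies between $(1-2\epsilon)^{|b-a|}-o(1)$ and $(1-2\epsilon)^{-|b-a|}+o(1)$. Let $\epsilon\to0$, and note that $N^as^{b-a}=N^{(a+b)/2}2^{(b-a)/2}$. ∎

We can now show that the size of a fibre measures the size of the cut.

**Proposition 2.9.** For every $K$ there is an $N\ge3K$ with the following property. For every $H$ and every $\sigma$,

$$2^{-n}\ \le\ \frac{|\Omega_\sigma|}{C\,(9/8)^{K\,\mathrm{cut}(\sigma)}}\ \le\ 4^n,\qquad\text{where } C=W(0,0)^n(4N)^{Km}.$$

*Proof.* Choose $N\ge 3K$ so large that $(1+N^{-1/2})^{3K}\le2$, and that the factor $1+o(1)$ in Lemma 2.8 lies in $[1/2,2]$ for all $0\le a,b\le3K$. This choice does not depend on $H$. For either sign $\sigma_v$, the number $W_{\sigma_v}(a,b)$ is then within a factor $2$ of

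$$W(0,0)\,\bigl(\sqrt N\,2^{-\sigma_v/2}\bigr)^a\,\bigl(\sqrt N\,2^{\sigma_v/2}\bigr)^b .$$

Substitute this expression into Lemma 2.7. The sum over routings now factors over the connectors. For an edge $e=vw$, put

$$P_e=2^{\sigma_v/2}+2^{\sigma_w/2},\qquad Q_e=2^{-\sigma_v/2}+2^{-\sigma_w/2}.$$

An $A$-connector of $e$ contributes $1+\sqrt N Q_e$, and a $B$-connector contributes $1+\sqrt N P_e$. In each case the $1$ accounts for the leaf. Hence $|\Omega_\sigma|$ is within a factor $2^n$ of

$$W(0,0)^n\prod_{e\in E(H)}\Bigl[(1+\sqrt N\,P_e)(1+\sqrt N\,Q_e)\Bigr]^K. \tag{2.4}$$

Since $P_e,Q_e\ge1$, the product in (2.4) exceeds $\prod_e(NP_eQ_e)^K$ by a factor between $1$ and

$$(1+N^{-1/2})^{2Km}\le(1+N^{-1/2})^{3Kn}\le2^n.$$

Finally,

$$P_eQ_e=2+2^{(\sigma_v-\sigma_w)/2}+2^{(\sigma_w-\sigma_v)/2}=\begin{cases}4&\text{if }\sigma_v=\sigma_w,\\ 9/2&\text{if }\sigma_v\ne\sigma_w.\end{cases}$$

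Therefore $\prod_e(NP_eQ_e)^K=(4N)^{Km}(9/8)^{K\,\mathrm{cut}(\sigma)}$, and the claim follows. ∎

**Lemma 2.10 (Probability concentration).** Let $N$ be as in Proposition 2.9. Then

$$|\Omega(G)|\ \ge\ 2^{-n}\,C\,(9/8)^{K\,\mathrm{mc}(H)}, \tag{2.5}$$

and for every real $x$,

$$\Bigl|\bigcup_{\sigma:\ \mathrm{cut}(\sigma)\le x}\Omega_\sigma\Bigr|\ \le\ 8^n\,C\,(9/8)^{Kx}. \tag{2.6}$$

*Proof.* For (2.5), apply the lower bound of Proposition 2.9 to a maximum cut. For (2.6), sum the upper bound over at most $2^n$ sign vectors. ∎

### 2.4 Intractability on bipartite graphs of bounded degree

Let $\eta$ be as in Theorem 2.2. Fix $K$ with $(9/8)^{K\eta}\ge2^7$, and fix $N$ as in Proposition 2.9. Set

$$\Delta=2N+1,\qquad c=2^{1/(8N)}.$$

These are absolute constants. Let $\mathscr B_\Delta$ be the class of bipartite graphs of maximum degree at most $\Delta$.

**Theorem 2.11.** If a polynomial-time randomized algorithm approximates $|\Omega(G)|$ within a factor $c^{\nu}$ for all $G\in\mathscr B_\Delta$, then NP = RP. In particular, CountMaximalMatchings has no FPRAS unless NP = RP.

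*Proof.* Given an instance $(H,t)$ of the problem in Theorem 2.2, construct $G=G_{K,N}(H)\in\mathscr B_\Delta$ and compute

$$\Lambda=2^{-n}\,C\,(9/8)^{Kt}.$$

Both steps take polynomial time. By (2.6) and the choice of $K$,

$$\Bigl|\bigcup_{\sigma:\ \mathrm{cut}(\sigma)\le t-\eta n}\Omega_\sigma\Bigr|\ \le\ 8^n\,2^{-7n}\,C\,(9/8)^{Kt}\ =\ 8^{-n}\Lambda. \tag{2.7}$$

If $\mathrm{mc}(H)\ge t$, then $|\Omega(G)|\ge\Lambda$ by (2.5). If $\mathrm{mc}(H)\le t-\eta n$, then the union in (2.7) is all of $\Omega(G)$, so $|\Omega(G)|\le8^{-n}\Lambda$.

By (2.1), $c^\nu\le2^n$. With probability at least $3/4$, the estimate is therefore at least $2^{-n}\Lambda$ in the first case and at most $4^{-n}\Lambda$ in the second. This separates the cases, so $\mathrm{NP}\subseteq\mathrm{BPP}$. ∎

**Theorem 2.12.** GenMaximalMatching is intractable on $\mathscr B_\Delta$.

*Proof.* Suppose that a polynomial-time sampler has total variation error at most $\alpha<1$. Given $(H,t)$, run it on $G_{K,N}(H)$. Accept if it returns a maximal matching $M$ with $\mathrm{cut}(\pi(M))>t-\eta n$.

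If $\mathrm{mc}(H)\le t-\eta n$, we never accept. Suppose that $\mathrm{mc}(H)\ge t$. By (2.5) and (2.7), a uniform $M$ leads to acceptance with probability at least $1-8^{-n}$. The sampler therefore does so with probability at least $1-\alpha-8^{-n}$. This exceeds $(1-\alpha)/2$ for all but finitely many $n$, and the remaining instances can be solved directly. We obtain an RP algorithm for an NP-hard problem. ∎

Because Theorem 2.11 tolerates an exponential error, it also rules out additive estimates of constant accuracy.

**Corollary 2.13.** There is a constant $\epsilon_0>0$ with the following property. Suppose a polynomial-time algorithm estimates the frequency of a given edge of a given $G\in\mathscr B_\Delta$ within $\pm\epsilon_0$, with probability at least $3/4$. Then NP = RP.

*Proof.* Take $\epsilon_0=(1-1/c)/(4\Delta)$. By taking medians of repeated runs, we may assume that all of the polynomially many estimates below are accurate.

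Suppose that $G$ has an edge $e$. Every maximal matching contains $e$ or an edge adjacent to it, so some edge has frequency at least $1/(2\Delta)$. Estimate all frequencies, and choose the edge $xy$ with the largest estimate $\hat p$. Then $\hat p\ge1/(4\Delta)$. The true frequency $p$ of $xy$ satisfies

$$|p/\hat p-1|\le4\Delta\epsilon_0=1-1/c,$$

so $p/\hat p\in[1/c,c]$.

The maximal matchings containing $xy$ correspond to the maximal matchings of $G-x-y$. Hence $|\Omega(G)|=|\Omega(G-x-y)|/p$. Repeat the procedure in $G-x-y$, which is still in $\mathscr B_\Delta$. After at most $\nu/2$ steps no edges remain, and there is exactly one maximal matching. The product of the numbers $1/\hat p$ is thus within a factor $c^{\nu/2}$ of $|\Omega(G)|$. Now apply Theorem 2.11. ∎

## 3 Local Markov Chains

The results of the previous section depend on a complexity assumption. Here we show unconditionally that the same construction defeats every Markov chain that makes local changes. We recall the necessary background (§3.1) and then exhibit the bottleneck (§3.2).

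### 3.1 Background

**Definition 3.1 (Local chain).** A Markov chain on $\Omega(G)$ is *$r$-local* if each step adds or removes at most $r$ edges in total.

Let $P$ be a Markov chain with stationary distribution $\mu$. Its *mixing time* is the first time at which it is within total variation distance $1/4$ of $\mu$ from every starting state. We use the standard bottleneck bound.

**Theorem 3.2 ([LPW09, Chapter 7]).** If $0<\mu(S)\le1/2$, then the mixing time is at least

$$\frac{\mu(S)}{4\sum_{x\in S,\ y\notin S}\mu(x)P(x,y)}.$$

We also need a constant $h>0$ and infinitely many $3$-regular bipartite graphs $H$ in which every set $S$ of vertices has at least $h\min(|S|,n-|S|)$ outgoing edges. The bipartite Ramanujan graphs of [MSS15] form such a family.

### 3.2 Bottlenecks from the switch construction

A bipartite expander has two opposite maximum cuts, and every sign vector far from both of them is a poor cut. Probability concentration turns this into a bottleneck.

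**Theorem 3.3.** There are a constant $\delta>0$ and an infinite family of bipartite graphs $G$ of bounded degree with the following property. Every $\delta\nu$-local Markov chain on $\Omega(G)$ with uniform stationary distribution has mixing time at least $2^{\delta\nu}/16$.

*Proof.* Let $H$ belong to the family above, so that $n$ is even. Choose $K$ with $(9/8)^{Kh/3}\ge2^5$, choose $N$ by Proposition 2.9, and let $G=G_{K,N}(H)$. Put $\delta=1/(24N)$, so that $\delta\nu\le n/3$ by (2.1). Let $\mu$ be the uniform distribution on $\Omega(G)$.

Let $\tau$ be a sign vector that cuts all $m$ edges of $H$. For $M\in\Omega(G)$, call $v$ *aligned* if its switch has an exposed vertex on the side permitted by $\tau_v$. This side is $A_v$ when $\tau_v=+1$ and $B_v$ otherwise. Call $v$ *opposed* if the other side has an exposed vertex. Let $p(M)$ and $q(M)$ count the aligned and opposed vertices. By Lemma 2.5, $p+q\le n$.

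Partition $\Omega(G)$ into

$$S_+=\{p-q>n/3\},\qquad S_0=\{|p-q|\le n/3\},\qquad S_-=\{p-q<-n/3\}.$$

We first bound $\mu(S_0)$. A matching $M$ lies in $\Omega_\sigma$ whenever $\sigma$ agrees with $\tau$ at the aligned vertices and disagrees at the opposed ones. Such a $\sigma$ can differ from $\tau$ in any number $d$ of places with $q\le d\le n-p$. For $M\in S_0$ we have $p,q\le2n/3$, so the admissible $d$ closest to $n/2$ lies in $[n/3,2n/3]$.

The edges not cut by $\sigma$ are those leaving the set where $\sigma$ and $\tau$ differ. Hence $\mathrm{cut}(\sigma)\le m-hn/3$ for this choice of $d$. Lemma 2.10 now gives

$$\mu(S_0)\le16^n(9/8)^{-Khn/3}\le2^{-n}.$$

Exchanging the roles of $A$ and $B$ throughout is an automorphism of $G$ that exchanges $S_+$ and $S_-$. Therefore $1/4\le\mu(S_+)\le1/2$.

A step that changes at most $n/3$ edges changes the exposed status of at most $2n/3$ vertices. Each such vertex affects at most one term in the counts $p$ and $q$, so $p-q$ changes by at most $2n/3$. Thus no step goes from $S_+$ to $S_-$. By stationarity,

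$$\sum_{x\in S_+,\ y\notin S_+}\mu(x)P(x,y)\le\mu(S_0)\le2^{-n}.$$

Theorem 3.2 bounds the mixing time below by $2^n/16\ge2^{\delta\nu}/16$. ∎

## 4 Repairs under Functional Dependencies

In this section we transfer the results of §2 to databases. We give the definitions (§4.1), find a structure present in every set of dependencies without a chain (§4.2), and use it to encode maximal matchings (§4.3). Encodings that preserve conflicts between pairs of facts are the standard tool for exact counting [LKW21]. We include a direct construction so that the effect on approximations and queries can be checked.

### 4.1 Definitions

Fix finitely many relation names, each with a finite set of attributes. A *fact* of a relation $R$ assigns to each attribute of $R$ a value from an infinite domain. A *database* is a finite set of facts.

A *functional dependency* on $R$ is an expression $X\to Y$, where $X$ and $Y$ are sets of attributes of $R$. Two facts of $R$ *conflict* if, for some such dependency, they agree on $X$ but not on $Y$. Fix a set $\Sigma$ of dependencies. A database is *consistent* if it has no conflicts. A *repair* of $D$ is a maximal consistent subset of $D$.

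Let $Q$ be a fixed Boolean union of conjunctive queries, possibly with constants and self-joins. We use two properties of such queries. First, adding facts cannot make $Q$ false. Second, given $D$, one can list in polynomial time subsets of $D$ of bounded size, called *witnesses*, such that a subset of $D$ satisfies $Q$ exactly when it contains a witness. We allow the query that is always true.

> **CountRepairs$(\Sigma,Q)$**
> Input: A database $D$.
> Output: The number of repairs of $D$ that satisfy $Q$.

**Definition 4.1 (Closed sets, chains).** A set $S$ of attributes of $R$ is *closed* if $X\subseteq S$ implies $Y\subseteq S$ for every dependency $X\to Y$ on $R$. Two sets of dependencies are *equivalent* if they have the same closed sets. A set of dependencies has a *left-hand side chain* if, for each relation, its left-hand sides are linearly ordered by inclusion.

Two facts of $R$ conflict exactly when the set of attributes on which they agree is not closed. Intersections of closed sets are closed, so every set of attributes has a smallest closed superset, called its *closure*.

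### 4.2 Dependencies without a chain

**Lemma 4.2.** Suppose that $\Sigma$ is not equivalent to a set with a left-hand side chain. Then some relation has two non-closed sets of attributes $S_1,S_2$ whose intersection is closed.

*Proof.* Consider a relation for which the intersection of any two non-closed sets is non-closed. We show that its dependencies are equivalent to a chain.

Set $Y_0=\emptyset$. If some non-closed set contains $Y_{i-1}$, let $X_i$ be the intersection of all such sets, and let $Y_i$ be the closure of $X_i$. Otherwise, stop. By assumption $X_i$ is non-closed, so $Y_{i-1}\subseteq X_i\subsetneq Y_i$. The process therefore terminates, and the sets $X_i$ form a chain.

Every closed set containing $X_i$ contains $Y_i$. Conversely, let $S$ be non-closed, and take the largest $i$ with $Y_{i-1}\subseteq S$. Then $X_i$ is defined, $X_i\subseteq S$, and $Y_i\not\subseteq S$. Thus the dependencies $X_i\to Y_i$ have exactly the original closed sets. ∎

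### 4.3 Intractability of counting and sampling repairs

**Theorem 4.3.** Suppose that $\Sigma$ is not equivalent to a set with a left-hand side chain, and that some consistent database satisfies $Q$. There is a constant $c'>1$ such that a polynomial-time randomized algorithm for any of the following tasks implies NP = RP:

1. Approximating CountRepairs$(\Sigma,Q)$ within a factor $(c')^{|D|}$.
2. Sampling a repair within a fixed total variation distance $\alpha<1$ of uniform.
3. Estimating the fraction of repairs that contain a given fact within $\pm\epsilon_0$.

*Proof.* Take a relation $R$ and sets $S_1,S_2$ as in Lemma 4.2, and put $S_0=S_1\cap S_2$. Since $S_0$ is closed, it is a proper subset of both $S_1$ and $S_2$.

Let $G\in\mathscr B_\Delta$. For each edge $xy$, with $x$ on the left side and $y$ on the right, define a fact $f_{xy}$ of $R$. Its value at an attribute $\theta$ is

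$$f_{xy}(\theta)=\begin{cases}z_\theta&\text{if }\theta\in S_0,\\ x&\text{if }\theta\in S_1\setminus S_0,\\ y&\text{if }\theta\in S_2\setminus S_0,\\ (x,y)&\text{otherwise.}\end{cases}$$

The constants $z_\theta$ are chosen below. Distinct edges give distinct facts. The facts of two distinct edges agree exactly on $S_1$ if the edges share their left end, on $S_2$ if they share their right end, and on $S_0$ if they are disjoint. Hence two of these facts conflict exactly when their edges meet.

Fix a consistent database $D_0$ satisfying $Q$. Let $Z$ be the closure of the empty set of attributes of $R$, so $Z\subseteq S_0$. All facts of $R$ in $D_0$ agree on $Z$. If there are any such facts, use their common values as $z_\theta$ for $\theta\in Z$. Encode every other value in the facts $f_{xy}$ by a domain element that does not occur in $D_0$.

Each $f_{xy}$ then agrees with each fact of $R$ in $D_0$ exactly on the closed set $Z$. Thus no $f_{xy}$ conflicts with $D_0$. The repairs of

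$$D=D_0\cup\{f_e:e\in E(G)\}$$

are precisely the sets $D_0\cup\{f_e:e\in M\}$ with $M\in\Omega(G)$. All of them satisfy $Q$, because they contain $D_0$.

For all sufficiently large $\nu$ we have $|D|\le2\Delta\nu$. With $c'=c^{1/(2\Delta)}$, the three claims follow from Theorem 2.11, Theorem 2.12 and Corollary 2.13, respectively. ∎

## 5 Positive Results

In this section we record the algorithms that complement our lower bounds. Both are short consequences of known results.

### 5.1 Approximation within an exponential factor

**Proposition 5.1.** There is a polynomial-time randomized algorithm that approximates $|\Omega(G)|$ within a factor $2^{\nu/4+1}$ for every graph $G$.

*Proof.* Let $T$ be the number of all matchings of $G$. Every matching extends to a maximal one, and a maximal matching has at most $2^{\nu/2}$ subsets. Hence $2^{-\nu/2}T\le|\Omega(G)|\le T$. Estimate $T$ with the FPRAS of [JS89], and divide by $2^{\nu/4}$. ∎

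### 5.2 Dependencies with a chain

The following is due to [LKW21] for counting all repairs, and to [CLPS22] for conjunctive queries. We give the argument for completeness.

**Proposition 5.2.** If $\Sigma$ is equivalent to a set with a left-hand side chain, then CountRepairs$(\Sigma,Q)$ has an FPRAS.

*Proof.* Different relations are repaired independently. Consider one relation, with dependencies $X_i\to Y_i$ and $X_1\subseteq X_2\subseteq\cdots$.

Facts that differ on $X_1$ never conflict. The number of repairs is therefore a product over the classes of facts agreeing on $X_1$. Within one class, facts that differ on $Y_1$ always conflict. The number of repairs of the class is therefore a sum over its subclasses agreeing on $Y_1$. Within a subclass, the first dependency can be discarded. This recursion counts repairs in polynomial time, and following it with the appropriate probabilities samples them uniformly.

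Now let $F$ be a consistent witness for $Q$. The repairs containing $F$ are obtained by adding $F$ to a repair of the facts outside $F$ that do not conflict with $F$. They too can be counted and sampled. The repairs satisfying $Q$ are a union of polynomially many such sets, and membership in each set is easy to test. The algorithm of Karp, Luby and Madras [KLM89] gives an FPRAS for the size of this union. ∎

We can now state the classification.

**Theorem 5.3.** Assume $\mathrm{NP}\ne\mathrm{RP}$. Let $\Sigma$ be a set of functional dependencies and $Q$ a Boolean union of conjunctive queries. Then CountRepairs$(\Sigma,Q)$ has an FPRAS if and only if at least one of the following holds:

- $\Sigma$ is equivalent to a set with a left-hand side chain;
- no consistent database satisfies $Q$.

In every other case, no polynomial-time randomized algorithm approximates it within a factor $(c')^{|D|}$, for some $c'>1$.

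*Proof.* The first case is Proposition 5.2, and in the second case the answer is always $0$. All remaining cases are covered by Theorem 4.3. ∎

## 6 Conclusions

### 6.1 Summary

The requirement of maximality is enough to make matchings hard to sample. It forces the exposed vertices of a switch to choose a side, and connectors make neighbouring switches prefer opposite sides. Repeating the connectors concentrates probability on nearly maximum cuts.

For databases, this identifies the chain condition as the boundary for approximation. By [LKW21], the same condition determines when all repairs can be counted exactly. Thus, assuming $\mathrm{NP}\ne\mathrm{RP}$, the total number of repairs is either computable exactly in polynomial time or hard to approximate within an exponential factor.

### 6.2 Open questions

- Our degree bound $\Delta$ is very large, and we have not optimized it. What is the smallest degree at which approximation is intractable? Is there an FPRAS for graphs of maximum degree $3$?
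- Switches contain large complete bipartite graphs. Is approximation still intractable on planar graphs?
- What is the smallest base $b$ for which an approximation within $b^{\nu}$ is possible? Theorem 2.11 and Proposition 5.1 leave a wide gap.
- For which pairs $(\Sigma,Q)$ can the *fraction* of repairs satisfying $Q$ be estimated with small additive error? Theorem 4.3 treats the presence of a given fact, but for a fixed query the answer also depends on the query.
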